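\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\brq}{^{[q]}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ehk}{e_{HK}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Short proofs of Hilbert-Kunz estimates]{Short proofs of the Aberbach-Enescu estimates for Hilbert-Kunz multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aberbach and Enescu proved the Watanabe-Yoshida conjecture in dimensions five and six. We give a short proof that can be checked by hand. A single inequality covers both dimensions and all Hilbert-Samuel multiplicities greater than two. We also give a short proof of a stronger form of their lower bound in arbitrary dimension.
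\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,K)$ is a Noetherian local ring of prime characteristic $p$ and dimension $d\ge1$. The letter $q$ stands for a power of $p$, and $\lambda$ for length. The ideal generated by the $q$th powers of the elements of an ideal $I$ is written $I\brq$.

\begin{Def}
For an $\m$-primary ideal $I$ and a finitely generated $R$-module $M$, put
$$\ehk(I,M)=\lim_{q\to\infty}\frac{\lambda(M/I\brq M)}{q^d}.$$
The limit exists by a theorem of Monsky~\cite{Mo}. We write $\ehk(I)=\ehk(I,R)$, and call $\ehk(R)=\ehk(\m)$ the {\it Hilbert-Kunz multiplicity} of $R$. The {\it Hilbert-Samuel multiplicity} is $e=e(R)=\lim_{n\to\infty} d!\,\lambda(R/\m^n)/n^d$.
\end{Def}

The ring $R$ is {\it formally unmixed} if $\dim\widehat R/P=d$ for every associated prime $P$ of $\widehat R$. Among the nonregular rings with this property, quadrics are expected to have the least Hilbert-Kunz multiplicity.

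\begin{Def}
Let $m_d$ be the coefficient of $x^d$ in the Taylor series of $\sec x+\tan x$. Thus $m_5=\frac2{15}$ and $m_6=\frac{61}{720}$. For $p>2$, let
$$R_{p,d}=\overline{\mathbf F}_p[[x_0,\ldots,x_d]]/(x_0^2+\cdots+x_d^2).$$
\end{Def}

\begin{conj}[Watanabe-Yoshida~\cite{WY}]
If $p>2$ and $R$ is formally unmixed and not regular, then
$$\ehk(R)\ge\ehk(R_{p,d})\ge1+m_d.$$
\end{conj}

\begin{Rem}
Watanabe and Yoshida settled the cases $d\le4$, Aberbach and Enescu the cases $d=5,6$ \cite[Theorem 5.2]{AE2}, and Cox-Steib and Aberbach the case $d=7$ \cite{CSA}. Enescu and Shimomoto proved the first inequality for complete intersections~\cite{ES}. See \cite{CR} for the question of equality and \cite{CRM} for further classes of rings. The second inequality is studied in all dimensions in \cite{Tr,PSSY,Me}.
\end{Rem}

\begin{Rem}
The proof in \cite{AE2} for $d=5,6$ rests on a refined volume estimate, which is evaluated by computer on eleven ranges of values of $e$. Multiplicities $3$ and $4$ are treated separately, through structure theorems in codimension two and the result for complete intersections. The proof also quotes theorems of Goto and Nakamura on tight closure~\cite{GN}, and Yoshida's exact formulas for $\ehk(R_{p,5})$ and $\ehk(R_{p,6})$. The later treatment in \cite{CR} builds on the same case analysis.
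\end{Rem}

In this paper we reprove the theorem for $d=5,6$ without quoting any of these results. The point is that one constant separates the quadrics from all rings of multiplicity at least three:
$$\ehk(R)>\frac{23}{20}\ge\ehk(R_{p,d})\qquad\text{if } d\in\{5,6\}\text{ and } e\ge3.$$
Section 2 lists the textbook facts that we use. Section 3 bounds $\ehk(R)$ from below in terms of $d$ and $e$. Section 4 handles quadrics and rings of multiplicity two by linear algebra. Section 5 proves the theorem. Section 6, which is independent of Sections 3--5, proves a stronger form of the bound in arbitrary dimension of \cite[Theorem 6.7]{AE2}. The separate result of \cite[Section 4]{AE2}, on rings of any dimension with $e\le5$, is neither used nor reproved.

Several of the ideas are borrowed. The estimate that replaces the volume formula is due to Hanes~\cite{Ha}. The alternative between $d+e-2$ generators and minimal multiplicity is taken from \cite{AE2}. What we add is the observation that these two together suffice, a direct proof of the alternative, and the elementary estimates for quadrics. Section 6 follows the method of root extensions of \cite{AE1}, as improved by Celikbas, Dao, Huneke and Zhang~\cite{CDHZ}. Other sources are named where they are used.

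\section{Notation and background}

We use the following standard facts. See \cite{Hu} for the first two and \cite[Theorem 40.6]{Na} for the third.

\begin{Thm}\label{basic}
(i) We have $\ehk(R)\ge1$. If a system of parameters generates a reduction $J$ of $\m$, then $\ehk(J)=e$.

(ii) With $P$ ranging over the primes such that $\dim R/P=d$,
$$\ehk(\m,M)=\sum_P\lambda(M_P)\,\ehk(R/P),\qquad e(R)=\sum_P\lambda(R_P)\,e(R/P).$$

(iii) A formally unmixed local ring with $e=1$ is regular.
\end{Thm}

Completing $R$ and extending its coefficient field changes none of $d$, $e$, $\ehk(R)$. So in the proofs we may, and do, take $R$ complete with $K$ algebraically closed. Lengths are then dimensions over $K$. We fix a minimal reduction $J=(x_1,\ldots,x_d)$ of $\m$ and put
$$A=K[[x_1,\ldots,x_d]]\subseteq R.$$
Then $R$ is a finite $A$-module of rank $e$, and it is free exactly when $R$ is Cohen-Macaulay. If $0\ne c\in A$, then $\dim A/cA<d$, so
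\begin{equation}\label{small}
\lambda\big(M/(c,x_1^q,\ldots,x_d^q)M\big)=O(q^{d-1})
\end{equation}
for every finite $A$-module $M$.

Let $v_s$ be the volume of $\{t\in[0,1]^d: t_1+\cdots+t_d\le s\}$. Symmetry gives $v_s+v_{d-s}=1$, and inclusion-exclusion gives
\begin{equation}\label{vs}
v_s=\frac1{d!}\sum_{0\le j\le s}(-1)^j\binom dj(s-j)^d.
\end{equation}

\section{Lower bounds from the number of generators}

\begin{Thm}\label{estimate}
Let $R$ be a complete domain with $K$ algebraically closed, $d\ge2$ and $e\ge2$. Put $n=d+e-2$. Then
$$\ehk(R)\ge\min\left\{\frac e2,\ \frac e{d!}\cdot\frac n{(n^{1/(d-1)}-1)^{d-1}}\right\}.$$
\end{Thm}

The proof uses two lemmas, in which $R$ is as in the theorem.

\begin{Lma}[Hanes~\cite{Ha}]\label{hanes}
If an $\m$-primary ideal $I$ can be generated by $n$ elements, then
$$\ehk(I)\ge\frac e{d!}\cdot\frac n{(n^{1/(d-1)}-1)^{d-1}}.$$
\end{Lma}

\begin{proof}
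Let $s>1$ and $N=\lceil sq\rceil$. The image in $R/\m^N$ of each of the $n$ generators of $I\brq$ is killed by $\m^{N-q}$. Hence
$$\lambda(R/I\brq)\ge\lambda(R/\m^N)-n\,\lambda(R/\m^{N-q}),$$
and so $\ehk(I)\ge\frac e{d!}\big(s^d-n(s-1)^d\big)$. Take $s=u/(u-1)$, where $u=n^{1/(d-1)}$.
\end{proof}

The next lemma can be deduced from \cite{GN}, as is done in \cite{AE2}. We prove it directly.

\begin{Lma}\label{gens}
If $R$ is not Cohen-Macaulay, there are $z_1,\ldots,z_{e-2}\in\m$ such that $I=J+(z_1,\ldots,z_{e-2})$ satisfies $\ehk(I)=\ehk(R)$.
\end{Lma}

\begin{proof}
Write $R\cong A^f\oplus N$ as an $A$-module, where $N$ has no nonzero free summand. Since $N$ is nonzero and torsion-free, $f\le e-1$.

Choose $0\ne c\in A$ that multiplies $R$ into a free $A$-submodule with basis $b_1,\ldots,b_e$. Then $cr=\sum_i\phi_i(r)b_i$ for all $r\in R$, with $\phi_i\in\Hom_A(R,A)$. The map
$$N\to A^{1/q},\qquad z\mapsto\phi_i(z^q)^{1/q},$$
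is $A$-linear, and its target is free over $A$. As $N$ has no free summand, the image lies in $\m_AA^{1/q}$. Thus $\phi_i(z^q)\in\m_A\brq$, and $cz^q\in J\brq$, for all $z\in N$ and all $q$.

The ideal $L=J+NR$ therefore satisfies $cL\brq\subseteq J\brq$ for all $q$. In particular $L\neq R$. Also $\lambda(R/L)\le f\le e-1$, so $\m=L+(z_1,\ldots,z_{e-2})$ for suitable $z_i$. With this choice, $\m\brq/I\brq$ is killed by $(c)+J\brq$ and needs no more generators than $\m$ does. By \eqref{small} its length is $O(q^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
The two lemmas give the result unless $R$ is Cohen-Macaulay and $\m$ needs more than $d+e-2$ generators. In that case $\m/J$ has length $e-1$ and needs $e-1$ generators, so $\m^2\subseteq J$. We show that then $\ehk(R)\ge e/2$, a bound from \cite[Corollary 3.4]{AE1}.

The $R$-module $\omega=\Hom_A(R,A)$ has rank one. Since $R$ is free over $A$ and $\bar A=A/\m_A\brq$ is self-injective, there are $R$-linear surjections
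$$\omega\twoheadrightarrow\Hom_{\bar A}(R/J\brq,\bar A)\twoheadrightarrow\Hom_{\bar A}(\m\brq/J\brq,\bar A).$$
The last module has length $eq^d-\lambda(R/\m\brq)$. It is killed by $\m\brq$, because $\m^2\subseteq J$. Hence $e-\ehk(R)\le\ehk(\m,\omega)=\ehk(R)$, where the equality is Theorem~\ref{basic}(ii).
\end{proof}

\section{Quadrics and rings of Hilbert-Samuel multiplicity two}

In this section $p>2$. We do not need the exact value of $\ehk(R_{p,d})$, only the following bounds.

\begin{Thm}\label{quadric}
If $d=5$ or $d=6$, then $1+m_d\le\ehk(R_{p,d})\le\frac{23}{20}$.
\end{Thm}

\begin{proof}
Put $\ell_d=\lambda(R_{p,d}/\m\brq)$.

\medskip\noindent{\bf The lower bound.}
The graded ring
$$G=K[x_0,\ldots,x_d]/(x_0^2+\cdots+x_d^2,\ x_1^q,\ldots,x_d^q)$$
has as a basis the $2q^d$ monomials $x_0^{a_0}\cdots x_d^{a_d}$ with $a_0<2$ and $a_1,\ldots,a_d<q$. In $G$ we have $x_0^{2q}=0$, so multiplication by $x_0^q$ is a differential of degree $q$. Let $H$ be its homology and $r$ its rank. Then $\ell_d=2q^d-r$ and $\dim H=2q^d-2r$, so
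$$\ell_d=q^d+\tfrac12\dim H.$$

We bound $\dim H$ by an Euler characteristic. The function $\chi(t)=(-1)^{\lfloor t-(d-1)/2\rfloor}$ satisfies $\chi(t+1)=-\chi(t)$. Therefore
$$\dim H\ge\sum_i\chi(i/q)\dim H_i=\sum_i\chi(i/q)\dim G_i.$$
Divide by $2q^d$ and let $q\to\infty$. Summing over the monomial basis gives Riemann sums, and we obtain
\begin{equation}\label{euler}
\ehk(R_{p,d})-1\ge\int_{[0,1]^d}\chi(t_1+\cdots+t_d)\,dt.
\end{equation}
By symmetry about $d/2$ and \eqref{vs}, the integral equals
\begin{align*}
1-4(v_2-v_1)&=1-4\cdot\frac{27-1}{120}=\frac2{15}&&(d=5),\\
1-4(v_{5/2}-v_{3/2}+v_{1/2})&=1-4\cdot\frac{11266-723+1}{46080}=\frac{61}{720}&&(d=6).
\end{align*}

\medskip\noindent{\bf The upper bound.}
Filtering by the powers of $x_6$ gives $\ell_6\le q\ell_5$, so it is enough to treat $d=5$. Write the quadric as $x_1y_1+x_2y_2+x_3y_3$. In the manner of Han and Monsky~\cite{HM}, regard $K[x,y]/(x^q,y^q)$ as a $K[U]$-module, with $U$ acting as $xy$. It is the direct sum of the cyclic modules generated by $1$ and by the $x^i$ and $y^i$, $0<i<q$. These have the form $K[U]/(U^a)$ with $1\le a\le q$, and each $a$ occurs at most twice. Tensoring three copies, and ordering the three exponents, we get
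$$\ell_5\le 2^3\cdot3!\sum_{1\le a\le b\le c\le q}D(a,b,c),$$
where $D(a,b,c)=\dim_K K[U,V,W]/(U^a,V^b,W^c,U+V+W)$. This number is $ab$ minus the rank of $(U+V)^c$ on $C=K[U,V]/(U^a,V^b)$.

Write $t_+=\max(t,0)$. We have $(U+V)^{q-1}=\sum_{i<q}(-1)^iU^iV^{q-1-i}$. For $0\le j<a+b-q$, the element $U^j(U+V)^{q-1}$ is nonzero in $C$, since it involves the monomial $U^{q-b+j}V^{b-1}$. These elements have distinct degrees. So the nilpotent operator $U+V$ on $C$ has at least $(a+b-q)_+$ Jordan blocks of size at least $q$, and
$$D(a,b,c)\le ab-(a+b-q)_+(q-c).$$
Passing to the limit, and integrating first in $a$ and $c$, we find
\begin{align*}
\ehk(R_{p,5})&\le48\int_{0\le a\le b\le c\le1}\big(ab-(a+b-1)_+(1-c)\big)\,da\,db\,dc\\
&=24\int_0^1b^3(1-b)\,db-12\int_{1/2}^1(2b-1)^2(1-b)^2\,db\\
&=\frac65-\frac1{20}=\frac{23}{20}.\qedhere
\end{align*}
\end{proof}

The deformation in the next proof is that of Enescu and Shimomoto~\cite{ES}.

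\begin{Lma}\label{two}
If $R$ is a complete domain with $K$ algebraically closed, $e=2$ and $\ehk(R)<2$, then $\ehk(R)\ge\ehk(R_{p,d})$.
\end{Lma}

\begin{proof}
The ring $R$ is Cohen-Macaulay, since otherwise Lemma~\ref{gens} would give $\ehk(R)=\ehk(J)=2$. So $\lambda(\m/J)=1$, and $R=S/(f)$, where $(S,\n)=K[[X_0,\ldots,X_d]]$ and $f\in\n^2$.

Let $g=\sum X_i^2$ and fix $q$. For all but finitely many $t\in K$, the quadratic part of $f+tg$ is nondegenerate, and the rank of $f+tg$ on $S/\n\brq$ is at least the rank of $f$. For such $t$, completing squares (the formal Morse lemma) gives an automorphism of $S$ that takes $f+tg$ to $g$. Every automorphism preserves $\n\brq$. Hence $\lambda(S/(f,\n\brq))\ge\lambda(S/(g,\n\brq))$, and we let $q\to\infty$.
\end{proof}

\section{The conjecture in dimensions $5$ and $6$}

The only numerical estimate that remains is the following.

\begin{Lma}\label{calculus}
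If $u\ge1.45$, then $\Phi(u)=\dfrac{u^5(u^5-4)}{(u-1)^5}>828$.
\end{Lma}

\begin{proof}
We have $\Phi(1.45)>6.4\cdot2.4/0.0185>828$, and $\Phi(u)\to\infty$ as $u\to\infty$. So it suffices to check the critical points. Since
$$\frac{\Phi'(u)}{5\,\Phi(u)}=\frac{u^4}{u^5-4}-\frac1{u(u-1)},$$
a critical point satisfies $u^5-4=u^5(u-1)$, and there $\Phi(u)=\big(u^5/(u-1)^2\big)^2$. The arithmetic-geometric mean inequality for $\frac{u-1}2,\frac{u-1}2,\frac13,\frac13,\frac13$ gives $u^5/(u-1)^2\ge3125/108>28.9$. Finally, $28.9^2>828$.
\end{proof}

\begin{Thm}[Aberbach-Enescu]\label{main}
Let $R$ be a formally unmixed, nonregular local ring of characteristic $p>2$ and dimension $d$.

(i) If $d=5$, then $\ehk(R)\ge\ehk(R_{p,5})\ge\frac{17}{15}=1+m_5$.

(ii) If $d=6$, then $\ehk(R)\ge\ehk(R_{p,6})\ge\frac{781}{720}=1+m_6$.
\end{Thm}

\begin{proof}
By Theorem~\ref{quadric}, only the first inequality in each part needs proof, and we may assume $\ehk(R)<2$. Theorem~\ref{basic}(iii) gives $e\ge2$, and unmixedness is not used again. Make $R$ complete with $K$ algebraically closed. As $\ehk(R)<2$, the sums in Theorem~\ref{basic}(ii), for $M=R$, have a single term, with coefficient $1$. Replacing $R$ by the corresponding $R/P$, we may assume that $R$ is a domain.

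If $e=2$, apply Lemma~\ref{two}. Suppose that $e\ge3$. By Theorem~\ref{quadric} it suffices to show that $\ehk(R)>23/20$. Passing from $R$ to $R[[t]]$ changes neither multiplicity, so we may take $d=6$. Then $u=(e+4)^{1/5}\ge7^{1/5}>1.45$. Theorem~\ref{estimate} and Lemma~\ref{calculus} give
$$\ehk(R)\ge\min\left\{\frac32,\ \frac{\Phi(u)}{720}\right\}>\frac{828}{720}=\frac{23}{20},$$
as required.
\end{proof}

\begin{Rem}
The argument does not reach the theorem of \cite{CSA}. For $d=7$ and $e=3$, the bound in Theorem~\ref{estimate} is less than $1$.
\end{Rem}

\section{Root extensions and a lower bound in every dimension}

The following inequality was proved for normal Cohen-Macaulay rings in \cite[Corollary 3.5]{CDHZ}, and for normal rings in \cite[Section 2]{CSA}. We use the same chain of ideals, but estimate its steps along a curve, which requires no hypothesis on the singularities of $R$. We can then adjoin roots of all the parameters, with no need to track normality or F-regularity as in \cite{AE2,CDHZ}. We keep the conventions of Section 2, and $p$ is arbitrary.

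\begin{Lma}\label{root}
Let $n\ge1$ and $S=R[y]/(y^n-x_1)$. Then
$$\ehk(S)-1\le n\,(\ehk(R)-1).$$
\end{Lma}

\begin{proof}
Put $I_j=(\m,y^j)S$ for $1\le j\le n$. The ring $S$ is complete and local, with maximal ideal $I_1$ and residue field $K$. It is free of rank $n$ over $R$, and $I_n=\m S$, so $\ehk(I_n)=n\,\ehk(R)$. Let $M$ be $S$ viewed as an $S$-module through the $q$th power map. It suffices to show that
$$\lambda(I_j\brq/I_{j+1}\brq)=\lambda(I_jM/I_{j+1}M)\ge q^d\qquad(1\le j<n).$$

Choose primes $P\subseteq Q$ of $S$ with $\dim S/P=d$, $\dim S/Q=1$ and $x_2,\ldots,x_d\in Q$. The normalization $V$ of $S/Q$ is a discrete valuation ring with residue field $K$. Since $J$ is a reduction of $\m$, we have $\m V=JV=y^nV\ne0$. Hence $I_jV=y^jV$ for $1\le j\le n$.

The finite module $M$ maps onto $(S/P)^{1/q}$, which has rank $q^d$ over $S/P$. So $M_Q$ needs at least $q^d$ generators, and $M\otimes_SV$ has rank at least $q^d$. It therefore maps onto $F=V^{q^d}$. The resulting map $\theta:M\to F$ is onto modulo $\m_VF$, because $S$ and $V$ have the same residue field. Thus $\theta$ induces a surjection
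$$I_jM/I_{j+1}M\twoheadrightarrow y^jF/y^j\m_VF\cong K^{q^d},$$
which proves the lemma.
\end{proof}

\begin{Thm}\label{general}
For every local ring $R$ of characteristic $p$ and dimension $d\ge1$, and every integer $n\ge1$,
$$\ehk(R)\ge1+\frac{e\,v_n-1}{n^d}.$$
In particular, $\ehk(R)\ge1+(e-1)/d^d$.
\end{Thm}

\begin{proof}
In Lemma~\ref{root}, the elements $y,x_2,\ldots,x_d$ generate a minimal reduction of the maximal ideal of $S$. So the lemma applies to $x_1,\ldots,x_d$ in turn. Let $B=K[[y_1,\ldots,y_d]]$ with $y_i^n=x_i$, and let $(T,\n)=R\otimes_AB$. We obtain
$$\ehk(T)-1\le n^d(\ehk(R)-1).$$

It remains to show that $\ehk(T)\ge e\,v_n$, which is a count of monomials as in \cite{WY}. There is an $r$ with $\m^q\subseteq J^{q-r}$ for all $q\ge r$. Since $\n=\m T+\m_BT$ and $J\subseteq\m_B^nT$, we have
$$\n\brq\subseteq\fb_qT,\qquad\text{where }\fb_q=\m_B\brq+\m_B^{n(q-r)}.$$
The $B$-module $T$ has rank $e$, so there is a $B$-linear map $T\to B^e$ whose cokernel is killed by a nonzero element of $B$. Tensoring with $B/\fb_q$ and using \eqref{small} for $B$, we get
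$$\lambda(T/\n\brq)\ge\lambda(T/\fb_qT)\ge e\,\lambda(B/\fb_q)-O(q^{d-1}).$$
Now $\lambda(B/\fb_q)$ counts the points of $\{0,\ldots,q-1\}^d$ with coordinate sum less than $n(q-r)$. Hence $\lambda(B/\fb_q)/q^d\to v_n$. For the last assertion, take $n=d$.
\end{proof}

We end with the bounds of \cite[Theorem 6.7]{AE2}. There they are stated for Gorenstein F-regular rings with $p>2$ that are not complete intersections.

\begin{Cor}
Let $R$ be any local ring of characteristic $p$ and dimension $d\ge2$. If $e\ge d!+1$, then $\ehk(R)\ge1+1/d!$. If $e\ge6$, then
$$\ehk(R)-1\ge\frac2{\lceil d/2\rceil^d}\ge\max\left\{2\left(\frac4{6\lceil d/2\rceil-2}\right)^d,\ \frac1d\left(\frac4{\lceil d/3\rceil\,d!+4}\right)^d\right\}.$$
\end{Cor}

\begin{proof}
For the first statement take $n=1$ in Theorem~\ref{general}, so that $v_n=1/d!$. For the second take $n=\lceil d/2\rceil$, so that $v_n\ge1/2$ and $e\,v_n-1\ge2$. The last inequality holds because $4n\le6n-2$ and $4n\le2d+2\le d!+4$.
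\end{proof}

\end{document}
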